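# Exact antibranes in flux backgrounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that an antibrane throat can be matched onto a surrounding flux background in closed form. An algebraic transformation turns the mass-deformed flows of five-dimensional maximal supergravity into exact IIB solutions for localized anti-D3-branes in constant imaginary self-dual flux. The solutions are nonlinear in both the antibrane charge and the flux. The Leigh–Strassler flow gives antibranes whose curvature and flux stay bounded all the way to the horizon. They are not expelled from their throat, and they preserve four supercharges, distinct from the twelve that the background shares with D3-branes. We also obtain nonsingular antibranes with no supersymmetry, and black antibranes in any weak constant imaginary self-dual flux.

**Contents**

1. Introduction
2. Exact matching: 2.1 A map between solutions; 2.2 From throats to backgrounds; 2.3 Killing spinors
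3. Nonsingular antibranes: 3.1 An explicit solution; 3.2 Breaking supersymmetry; 3.3 Black antibranes
4. Conclusions

## 1 Introduction

An antibrane in a flux background attracts the charge dissolved in the flux, and in perturbation theory the resulting field is singular [2]. Whether this is harmless matters for the use of antibranes to break supersymmetry [3]. Michel, Mintun, Polchinski, Puhm and Saad [1] argued that it is. The exterior fields are to be matched onto a short-distance description, as in any effective field theory, and power counting indicates that the corrections are small. For $p$ antibranes with $g_sp\gg1$, the short-distance description is a mass-deformed AdS throat [4,5]. Here Ref. [1] gives a prescription: resolve the bottom of the throat, and then integrate the field equations outward into the background. It does not carry this out.

The integration is a nonlinear problem in several variables, and existing work simplifies it in one of two ways. Smearing the antibranes gives ordinary differential equations [6]. The most complete results of this kind are Lüst's numerical solutions in the Klebanov–Strassler (KS) throat [7], whose three-form flux is singular. Localized antibranes have been treated perturbatively, either to linear order in the flux at finite temperature [8] or in a long-wavelength expansion around an NS5 shell [9]. There are also theorems that force the flux to be singular, given assumptions about the fields near the branes [10]. We know of no exact solution for localized anti-D3-branes in such a background.

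In this paper we do the integration exactly when the background flux is constant. In §2 we give an algebraic map from throats to antibranes in flux, determine the background that it produces, and show that it preserves Killing spinors. In §3 we use it to construct antibranes with no flux singularity, at zero and nonzero temperature. We work in classical supergravity throughout. The backgrounds are the constant-flux models of an imaginary self-dual (ISD) compactification near a critical point of its warp factor, of the kind studied in Ref. [8]. They are not the full KS geometry.

## 2 Exact matching

### 2.1 A map between solutions

In Einstein frame, take

$$
ds^2=e^{2A}\gamma_{\mu\nu}dx^\mu dx^\nu+e^{-2A}g_{ij}dy^idy^j,\qquad F_5=(1+*_{10})\,d\alpha\wedge d^4x, \tag{1}
$$

with $\det\gamma=-1$. All fields depend only on $y$, and $G_3=F_3-\tau H_3$ has only $y$ components. Until §3.3 we will have $\gamma_{\mu\nu}=\eta_{\mu\nu}$. Define

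$$
\Phi_\pm=e^{4A}\pm\alpha,\quad S=\Phi_++\Phi_-,\quad G_\pm=(*_6\pm i)G_3,\quad \Lambda=\Phi_+G_-+\Phi_-G_+ . \tag{2}
$$

Indices are contracted with $g_{ij}$, and $|G|^2=G_{ijk}\bar G^{ijk}$. The full set of field equations is [11,12]

$$
\nabla^2\Phi_\pm-\frac2S|\nabla\Phi_\pm|^2=\frac{S^2|G_\pm|^2}{96\,{\rm Im}\,\tau}, \tag{3}
$$

$$
{\cal D}G_3={\cal D}(i\Lambda)=0,\qquad {\cal D}K\equiv dK+\frac{i\,d\tau}{2\,{\rm Im}\,\tau}\wedge(K-\bar K), \tag{4}
$$

$$
\nabla^2\tau=\frac{\nabla\tau\cdot\nabla\tau}{i\,{\rm Im}\,\tau}+\frac{S}{48i}\,G_+\cdot G_-,\qquad \nabla^i(\gamma^{-1}\nabla_i\gamma)=0, \tag{5}
$$

$$
\begin{aligned}
R_{ij}={}&\frac{\nabla_{(i}\tau\nabla_{j)}\bar\tau}{2({\rm Im}\,\tau)^2}+\frac{2}{S^2}\nabla_{(i}\Phi_+\nabla_{j)}\Phi_-+\frac14{\rm tr}(\gamma^{-1}\nabla_i\gamma\,\gamma^{-1}\nabla_j\gamma)\\
&-\frac{S}{32\,{\rm Im}\,\tau}\left(G_{+(i}{}^{kl}\bar G_{-j)kl}+G_{-(i}{}^{kl}\bar G_{+j)kl}\right).
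\end{aligned} \tag{6}
$$

The terms in $\gamma$ are the usual ones of a torus reduction. A probe D3-brane has potential $\mu_3\Phi_-$, and a probe antibrane has potential $\mu_3\Phi_+$.

The backgrounds of interest have flat $g_{ij}$, constant $\tau=\tau_0$, $\Phi_-=0$, and

$$
G_3=T,\qquad e^{-4A}=h\equiv1-Q_{ij}y^iy^j,\qquad {\rm tr}\,Q=\frac{|T|^2}{24\,{\rm Im}\,\tau_0}, \tag{7}
$$

where $T$ is a constant three-form with $*_6T=iT$. The flux carries positive D3 charge. The background extends out to a wall at $h=0$, the same type of singularity that surrounds an O3-plane in a warped compactification.

Now take any solution of (3)–(6). Keep $g$, $\gamma$ and $\tau$ fixed, and set

$$
\begin{gathered}
u=1-\tfrac12\Phi_+,\qquad v=1+\tfrac12\Phi_-,\\
\hat\Phi_+=\frac2u,\qquad \hat\Phi_-=-\frac2v,\qquad \hat G_+=v\,G_+,\qquad \hat G_-=u\,G_- .
\end{gathered} \tag{8}
$$

Since $v-u=S/2>0$, this is well defined wherever $u>0$. It follows that

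$$
\hat S=\frac{S}{uv},\quad d\hat\Phi_+=\frac{d\Phi_+}{u^2},\quad d\hat\Phi_-=\frac{d\Phi_-}{v^2},\quad \hat G_3=G_3-\frac i4\Lambda,\quad i\hat\Lambda=4G_3 . \tag{9}
$$

The hatted fields are again a solution. The products $S^{-2}\nabla\Phi_+\nabla\Phi_-$, $S\,G_+G_-$ and $S\,G_+\bar G_-$ are invariant, which takes care of (5) and (6). The operator $\cal D$ is linear over the reals, so the last two relations in (9) take care of (4). For (3), we have

$$
\nabla^2\hat\Phi_+=\frac{\nabla^2\Phi_+}{u^2}+\frac{|\nabla\Phi_+|^2}{u^3},\qquad 
\frac{2}{\hat S}|\nabla\hat\Phi_+|^2=\frac{2|\nabla\Phi_+|^2}{u^2S}+\frac{|\nabla\Phi_+|^2}{u^3},
$$

so both sides of the upper equation are multiplied by $u^{-2}$. In the same way both sides of the lower one are multiplied by $v^{-2}$.

In ten dimensions the map reads

$$
d\hat s^2=(uv)^{-1/2}ds^2_{\parallel}+(uv)^{1/2}ds^2_{\perp},\qquad e^{4\hat A}=\frac1u-\frac1v,\qquad \hat\alpha=\frac1u+\frac1v, \tag{10}
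$$

where $ds_\parallel^2$ and $ds_\perp^2$ are the two terms in (1).

The symmetry behind (8) is not new. It is a Harrison transformation [13], part of the duality group of the reduction along the four $x^\mu$ [14]. Such dualities have been used to change the constant in a harmonic function [15] and to generate warped backgrounds [16]. Our point is what this one does to a mass-deformed throat.

### 2.2 From throats to backgrounds

The simplest example is the $AdS_5\times S^5$ throat of $p$ antibranes. It has $\Phi_+=0$ and $\Phi_-=2r^4/L^4$, where $r=|y|$ and $L^4=4\pi p\alpha'^2$ in Einstein frame. Eq. (10) gives $e^{-4\hat A}=1+L^4/r^4$, so the map attaches the flat exterior.

More generally, by a *throat* we mean a solution of five-dimensional $SO(6)$ gauged supergravity with vanishing vector and tensor fields, which depends only on a radial coordinate $\sigma$ and approaches the maximally supersymmetric vacuum as $\sigma\to\infty$. Every such solution lifts to an exact IIB solution of the form (1) [17]. We orient it so that the branes are anti-D3's. If it has a horizon, we fix the constant in $\alpha$ by setting $\alpha=0$ there.

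Set $L=1$ for now. Write $e^{2a}$ for the five-dimensional warp factor, with $a-\sigma\to0$ at infinity, and put $y=rn$ with $r=e^\sigma$ and $n\in S^5$. The scalars have the standard expansion [18]

$$
\varphi=r^{-1}\varphi_1+r^{-2}(s\log r+\varphi_2)+\tilde O(r^{-3}). \tag{11}
$$

The tilde allows powers of $\log r$, and all such expansions may be differentiated. The coefficient $\varphi_1$, in the ${\bf 10}+\overline{\bf 10}$, is the fermion mass of the dual theory. The coefficient $s$, in the ${\bf 20}'$, is the traceless scalar mass.

The lifted fields are smooth functions of $\varphi$, $\varphi'$ and $n$, times fixed powers of $e^a$. The mode linear in $\varphi_1$ is the one found in Ref. [4]. Thus

$$
\begin{gathered}
g_{ij}=\delta_{ij}+\tilde O(r^{-1}),\qquad \tau=\tau_0+\tilde O(r^{-1}),\qquad \Phi_-=2r^4+\tilde O(r^3),\\
G_3=d(r^{-4}\iota_yT)+\tilde O(r^{-5}),
\end{gathered} \tag{12}
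$$

where $T$ is a constant ISD form, linearly and invertibly related to $\varphi_1$. The leading flux is $r^{-4}(3T-4V)$, where $V=n\wedge\iota_nT$ obeys $*_6V=i(T-V)$. Therefore

$$
G_+=2i\,r^{-4}T+\tilde O(r^{-5}),\qquad G_-=O(r^{-4}). \tag{13}
$$

It remains to find $\Phi_+$, which vanishes in the vacuum. It is invariant under the $U(1)\subset SL(2,\mathbb R)$ that rotates the phase of $\varphi_1$, so it has no term linear in $\varphi_1$. Its expansion therefore begins with $r^2[q_1(n)\log r+q_0(n)]$. The terms of order $\log r$ and of order one in (3) give

$$
(\nabla^2_{S^5}+12)q_1=0,\qquad 8q_1+(\nabla^2_{S^5}+12)q_0=\frac{|T|^2}{6\,{\rm Im}\,\tau_0}.
$$

The first equation makes $q_1$ an $\ell=2$ harmonic. The $\ell=2$ part of the second then gives $q_1=0$, and $q_0$ is a constant plus an $\ell=2$ harmonic. So

$$
\Phi_+=2Q_{ij}y^iy^j+\tilde O(r), \tag{14}
$$

with ${\rm tr}\,Q$ exactly as in (7).

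The traceless part of $Q$ is a fixed multiple of $s$. It cannot involve $\varphi_1$, because ${\bf 10}\times\overline{\bf 10}$ contains no ${\bf 20}'$. It cannot involve $\varphi_2$, because the Coulomb branch solutions have constant $\Phi_+$. The multiple is nonzero, as the example in §3.1 will show.

We now restore $L$ and introduce a mass scale $m$. Eqs. (3)–(6) are invariant under

$$
\Phi_\pm\to(mL)^4\,\Phi_\pm(y/\lambda),\qquad G_{ijk}\to\frac{G_{ijk}(y/\lambda)}{(mL)^2\lambda},\qquad \lambda=mL^2, \tag{15}
$$

with $g_{ij}$, $\gamma$ and $\tau$ also evaluated at $y/\lambda$. This sends $T\to mT$ and $Q\to m^2Q$. In terms of the rescaled $T$ and $Q$, the leading fields are

$$
\Phi_-\simeq2r^4/L^4,\qquad G_+\simeq2iL^4T/r^4,\qquad \Phi_+\simeq2Q_{ij}y^iy^j,
$$

and the expansion parameter is $mL^2/r$.

Apply the map and let $L\to0$ at fixed $m$ and fixed $y\neq0$. Then

$$
u\to h,\quad \hat\Phi_-\to0,\quad \hat G_+\to2iT,\quad \hat G_-\to0,\quad g_{ij}\to\delta_{ij},\quad \tau\to\tau_0 .
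$$

The convergence is uniform, with all derivatives, on compact subsets of $\{h>0,\ y\ne0\}$. The limit is the background (7). The flux that decayed as $r^{-4}$ in the throat has become the constant flux of the exterior.

At an extremal horizon, on the other hand, $\Phi_\pm\to0$ and $u,v\to1$. The near-horizon solution is unchanged, and so is its D3 charge $-p$.

To summarize: *for every throat, Eq. (8) is an exact solution describing antibranes in the background (7), with $T$ and $Q$ fixed by the fermion and scalar masses of the throat. If the throat ends on an $AdS_5$ vacuum, so does the full solution.* The solution lives on the component of $\{u>0\}$ that contains the antibranes. At its outer edge $g$, $\tau$, $\hat G_3$ and $\hat\Phi_-$ are smooth, while $e^{-4\hat A}$ and $\hat G_-$ vanish. This edge is the wall of the background, displaced by the antibranes.

For $mL^2\ll r\ll1/m$ the solution reduces to

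$$
e^{-4\hat A}\simeq1+\frac{L^4}{r^4},\qquad \hat G_3\simeq T+L^4\,d(r^{-4}\iota_yT). \tag{16}
$$

The second term in $\hat G_3$ is the $r^{-4}$ polarization cloud estimated in Ref. [1]. Eq. (8) includes all of the corrections to it.

We also get the exact potential of a probe antibrane, measured from its value $2\mu_3$ at the horizon:

$$
\hat V=\mu_3(\hat\Phi_+-2)=\frac{\mu_3\Phi_+}{1-\Phi_+/2}. \tag{17}
$$

This is an increasing function of the potential in the isolated throat, with the same sign. Attaching the exterior therefore neither creates nor removes the expulsion instability discussed in Refs. [5,1].

### 2.3 Killing spinors

Let $\gamma=\eta$, and identify forms with their Clifford products. The Killing spinor equations are [19]

$$
D_M\epsilon+\tfrac{i}{16}F_5\Gamma_M\epsilon+k(\Gamma_M{\cal G}+2{\cal G}\Gamma_M)\epsilon^c=0,\qquad P\epsilon^c+k'{\cal G}\epsilon=0 .
$$

Here ${\cal G}$ is $G_3$ times a function of $\tau$, and $P$ is proportional to $d\tau$. The constants $k,k'$ will not matter.

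Take $\epsilon$ independent of $x^\mu$. Split it by four-dimensional chirality as $\epsilon_++\epsilon_-$, where D3-branes preserve $\epsilon_-$. Charge conjugation reverses this chirality. On spinors of chirality $+$ only the ISD part ${\cal G}_+$ acts, and on those of chirality $-$ only the other part ${\cal G}_-$ acts [19]. In terms of the gamma matrices of $g_{ij}$, the $\mu$ components and the dilatino equation become

$$
d\Phi_\pm\,\epsilon_\pm=k_1e^{6A}{\cal G}_\pm\epsilon_\mp^c,\qquad P\epsilon_\mp^c=k_2e^{2A}{\cal G}_\pm\epsilon_\pm . \tag{18}
$$

In the $i$ components, use the first of these to eliminate $\Gamma_i{\cal G}\epsilon^c$. This term, the warping of the spin connection and the five-form combine into $\frac18e^{-4A}$ times

$$
\Gamma_i\,d\Phi_\pm-\Gamma_{ij}\nabla^je^{4A}\pm d\alpha\,\Gamma_i=2\nabla_i\Phi_\pm-\nabla_ie^{4A}.
$$

What remains is

$$
\left(D_i+\frac{\nabla_i\Phi_\pm}{2S}-\frac12\nabla_iA\right)\epsilon_\pm=k_3e^{2A}{\cal G}_\mp\Gamma_i\epsilon_\mp^c . \tag{19}
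$$

Extend the map (8) by

$$
\hat\epsilon_+=f_+\epsilon_+,\quad \hat\epsilon_-=f_-\epsilon_-,\qquad f_+=u^{3/8}v^{-1/8},\quad f_-=u^{-1/8}v^{3/8}. \tag{20}
$$

By (9) and $f_+/f_-=(u/v)^{1/2}$, the two sides of each equation in (18) acquire the same factor. The right side of (19) acquires the factor $f_\pm$. On the left, $\nabla\Phi_+/S$ shifts by $-\nabla\log u$, $\nabla\Phi_-/S$ shifts by $-\nabla\log v$, and $A$ shifts by $-\frac14\log uv$. These shifts cancel $\nabla\log f_\pm$. So the throat and the antibrane solution have the same number of translation-invariant Killing spinors. (A throat is analytic and simply connected, so a Killing spinor on a component of $u>0$ extends to all of it.)

We will need the form of these spinors at large $r$ in the throat, with $L=1$. The lower sign in the first of Eqs. (18) gives $|\epsilon_-|=O(|\epsilon_+|/r)$. The two signs in (19) then give in turn

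$$
\epsilon_+\simeq r^{1/2}\eta,\qquad \epsilon_-\simeq k_3\,r^{-3/2}\,{\cal T}\,y\,\eta^c, \tag{21}
$$

where $\eta\neq0$ is a constant spinor and ${\cal T}=\lim r^4{\cal G}_+$. Inserting these into the upper sign of (18),

$$
4\,Q_{ij}y^j\,\Gamma^i\eta=k_1\bar k_3\,{\cal T}{\cal T}^c\,y\,\eta\qquad\text{for all }y. \tag{22}
$$

Taking $y$ to be an eigenvector of $Q$, we see that every eigenvalue of $Q$ must be an eigenvalue of $\frac14k_1\bar k_3{\cal T}{\cal T}^c$. In field theory terms, each scalar needs a fermion of equal mass.

If a solution has any Killing spinor, it has a translation-invariant one, because translations act nilpotently in a finite-dimensional representation of the Poincaré algebra. So (21) and (22) are necessary for any supersymmetry.

## 3 Nonsingular antibranes

### 3.1 An explicit solution

The flow from ${\cal N}=4$ Yang–Mills theory to the Leigh–Strassler fixed point was found in Ref. [20] and lifted to ten dimensions in Ref. [21]. It has two scalars $\rho$ and $\chi$, and constant $\tau$. With $X=\rho^6$, $C=\cosh^2\chi$ and $L=1$, its equations are

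$$
a'=\frac{2C+2X-CX}{3\rho^2},\qquad \frac{\rho'}{\rho}=\frac{C+CX-2X}{3\rho^2},\qquad \chi'=\frac{X-2}{\rho^2}\sinh\chi\cosh\chi . \tag{23}
$$

The existence of the flow does not depend on numerics. In the variable $dt=2d\sigma/\rho^2$,

$$
\dot X=X(C+CX-2X),\qquad \dot C=(X-2)C(C-1).
$$

The fixed point $(X,C)=(2,\frac43)$ is a saddle. One branch of its unstable manifold, with $\delta C=2\,\delta X/[3(\sqrt7-1)]<0$, enters the region $1<C<\frac43$, $C/(2-C)<X<2$. The flow crosses the sides $X=2$ and $X=C/(2-C)$ inward, and the side $C=1$ is invariant. Inside, both $X$ and $C$ decrease. The trajectory therefore tends to $(1,1)$, the maximally supersymmetric vacuum.

The ten-dimensional warp factor and four-form are given in Eqs. (1)–(4) and (8) of Ref. [22]. Reversing the orientation and forming $\Phi_\pm$, we find

$$
\begin{aligned}
u&=1-w^2\sin^2\theta,\qquad w=e^{2a}\rho^2\sinh\chi,\\
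v&=1+e^{4a}\rho^{-2}\left(\cosh^2\chi\cos^2\theta+\rho^6\sin^2\theta\right).
\end{aligned} \tag{24}
$$

Here $|z_3|=r\sin\theta$ in complex coordinates on $\mathbb R^6$. After the rescaling (15), $e^a\simeq r/L$ and $\chi\simeq mL^2/r$ at large $r$. The antibrane solution consists of Eqs. (9) and (10), with these $u,v$ and the metric and flux of Ref. [21].

Since $w/r\to m$, and the fermion mass matrix has rank one, the background is

$$
T=m\sqrt{{\rm Im}\,\tau_0}\;dz_1\wedge dz_2\wedge d\bar z_3,\qquad h=1-m^2|z_3|^2, \tag{25}
$$

up to a rotation. This flux is primitive and of type $(2,1)$. It preserves twelve of the supercharges of a D3-brane [23].

The flow equations give $w'/w=\rho^4C>0$, so $w$ increases from zero to infinity. The region $u>0$ is therefore connected. It contains the horizon, and it extends to infinity along $z_1$ and $z_2$. As $r\to\infty$ at fixed $z_3$, Eqs. (12), (13) and (24) show that the solution approaches (25). In this example the background is thus reached at spatial infinity for every value of $mL$, and not only as $L\to0$.

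At the other end the solution approaches the smooth $AdS_5$ vacuum of Ref. [21], with D3 charge $-p$. In between all fields are smooth. Hence *every scalar invariant of the curvature and fluxes is bounded away from the background's wall*, that is, on $u\geq u_0$ for any $u_0>0$. This is what we mean by nonsingular. As in the flow itself, the approach to the horizon involves irrational powers, and we do not claim a smooth extension through it.

We can now see what became of the flux singularity. The ten-dimensional flux density is

$$
e^{6\hat A}|\hat G_3|^2=\frac{e^{6A}}{4(uv)^{3/2}}\left(v^2|G_+|^2+u^2|G_-|^2\right). \tag{26}
$$

For $mL^2\ll r\ll L$ it grows as $m^2L^2/r^2$, in units of ${\rm Im}\,\tau_0$. This is the divergence of the linearized solution. The growth stops at $r\sim mL^2$, where the density is of order $1/L^2$, and below this the density tends to a finite limit. The zero-temperature theorems of Ref. [10] do not apply, because the near-brane geometry is not the standard one: it is an $AdS_5$ vacuum supported in part by the three-form flux.

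The probe potential (17) is

$$
\hat V=\frac{2\mu_3w^2\sin^2\theta}{1-w^2\sin^2\theta}\ \geq\ 0, \tag{27}
$$

so no antibrane can lower its energy by leaving the stack. In fact, by §2.3, the solution inherits the four supercharges of the flow.

This may seem impossible for branes of the wrong charge. The explanation is that these are not among the twelve supercharges mentioned above. By (20) and (21), as $L\to0$ they become four further Killing spinors of the background (25). They are of antibrane type at $z_3=0$ and mix the two types elsewhere. Branes of both signs coexist supersymmetrically in a similar way in the $AdS_7$ vacua of Ref. [24].

### 3.2 Breaking supersymmetry

The absence of a singularity does not depend on these extra supercharges. We remove them in two ways.

The first is to place the antibranes on an O3-plane, as in Ref. [25]. Let $I$ be the inversion $y\to-y$, combined with $-1\in SL(2,\mathbb Z)$. Each factor reverses the ${\bf 10}+\overline{\bf 10}$ and fixes the other scalars. So $I$ is a symmetry of every throat, and of its image under (8), and it acts freely there. The O3 action on spinors keeps constant $\epsilon_-$ and reverses constant $\epsilon_+$. It therefore keeps the twelve supercharges of the background (25).

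A Killing spinor of the antibrane solution that was even under $I$ would have $\eta=0$ in (21), which is impossible. The quotient of the solution in §3.1 thus has no supersymmetry. It is nonsingular, and it still obeys (27).

The second way needs no orientifold. We deform the warp factor of the background by a term ${\rm Re}\,z_3^2$. The corresponding throat lies in the one-mass truncation of Ref. [26], which has one more scalar $\xi$. In the notation of that work, set $z=\tanh\frac12(\xi-i\phi)$ and $\tan\phi=\sinh\chi$. The Lagrangian becomes

$$
\begin{gathered}
{\cal L}=\tfrac14R-3(\partial\log\rho)^2-\tfrac12(\partial\chi)^2-\tfrac12C(\partial\xi)^2-{\cal P},\\
{\cal P}=\tfrac12\rho^8C\,(C\cosh^22\xi-1)-2\rho^2C\cosh2\xi+\rho^{-4}C(C-2).
\end{gathered} \tag{28}
$$

Regard the second-order radial equations as a dynamical system in $\sigma$. At the Leigh–Strassler point, whose AdS radius is $\ell=3\cdot2^{-5/3}$, the three scalars have dimensions $\Delta=1+\sqrt7$, $2+\sqrt7$ and $3+\sqrt7$. The middle one belongs to $\xi$ [26]. The exponents are $(\Delta-4)/\ell$ and $-\Delta/\ell$, so the solutions that start at this point form a smooth two-dimensional manifold.

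At the maximally supersymmetric point all exponents are negative, so its basin of attraction is open. Every trajectory on the manifold that is close enough to (23) is therefore a complete throat. This gives a one-parameter family, on which the coefficients in (11) depend smoothly.

We must check that the source for $\xi$ is nonzero along the family. Since ${\cal P}$ is even in $\xi$, only $\xi$ changes at first order. It obeys

$$
(e^{4a}C\xi')'=4e^{4a}C\rho^2(XC-2)\,\xi, \tag{29}
$$

with $\xi\simeq e^{(\sqrt7-2)\sigma/\ell}$ as $\sigma\to-\infty$. Let $\xi_0=\exp(-2\int\rho^4d\sigma)$. Using (23),

$$
(e^{4a}C\xi_0')'=4e^{4a}C\rho^2(2X-XC-2)\,\xi_0 .
$$

Writing $\xi=\xi_0\zeta$, we obtain

$$
J\equiv e^{4a}C\xi_0^2\zeta',\qquad J'=8\rho^8(C-1)\,e^{4a}C\xi_0^2\,\zeta . \tag{30}
$$

Near the horizon $\xi_0\propto e^{-3\sigma/\ell}$, so $\zeta$ and $J$ start out positive. By (30) they then increase for all $\sigma$. At large $r$ we have $\xi_0\propto r^{-2}$, and the limit of $J$ is proportional to the coefficient of $r^{-2}\log r$ in $\xi$. The source is therefore nonzero, and we can use it to label the family.

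By §2.2 these throats give nonsingular antibranes in the flux (25), with

$$
h=1-m^2|z_3|^2-b\,{\rm Re}\,z_3^2+O(b^2), \tag{31}
$$

for all sufficiently small $b$. The $O(b^2)$ term is a quadratic form that the flow determines. The background still preserves the twelve D3-brane supercharges.

The matrix $\frac14k_1\bar k_3{\cal T}{\cal T}^c$ has a single nonzero eigenvalue, because the flux has rank one. This eigenvalue is $m^2$, since (22) holds at $b=0$. But $Q$ now has the eigenvalue $m^2+|b|+O(b^2)$. So *for small $b\ne0$ the antibranes break all of the supersymmetry of the background, and their flux is nonsingular.* We have not determined the sign of the $O(b^2)$ masses, and we make no claim about the stability of this family.

### 3.3 Black antibranes

At nonzero temperature we can allow any $T$ and $Q$ in (7). This includes the values at a point on the tip of the KS throat. The black throats that we need were studied perturbatively in Ref. [27], and their existence follows from the inverse function theorem.

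Fix the temperature $T_H$. Static planar solutions with a regular horizon are labeled by the horizon values of the 42 scalars. When these are small, the solution stays close to AdS–Schwarzschild and approaches the vacuum at infinity. The radial $SO(6)$ current is conserved and vanishes at the horizon, so no vector field is sourced. We thus have a smooth map from the horizon values to the 42 sources $(\tau_0,\varphi_1,s)$.

At linear order a scalar of dimension $\Delta$ obeys

$$
r^{-3}\partial_r\!\left[r(r^4-r_0^4)\partial_r\varphi\right]=\Delta(\Delta-4)\varphi,
$$

where $r$ is now the Schwarzschild radial coordinate. The regular solution is the Legendre function $P_{\Delta/4-1}(2r^4/r_0^4-1)$. For $\Delta=4,3,2$ it behaves as a nonzero multiple of $1$, $r^{-1}$ and $r^{-2}\log r$ respectively. The derivative of the map is therefore invertible. Black throats exist for all $T$ and $Q$ whose scale $m$ is small enough compared with $T_H$.

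We must also check that (8) keeps the horizon smooth, since $e^{4A}$ itself is not smooth there. Let $\varrho$ be the five-dimensional proper distance from the horizon. Both $e^{8A}$ and $\alpha$ are $\varrho^2$ times smooth functions. Then

$$
uv=\left(1-\tfrac12\alpha\right)^2-\tfrac14e^{8A},\qquad \hat\alpha=\frac{2-\alpha}{uv} \tag{32}
$$

are smooth, and equal to $1$ and $2$ up to terms of order $\varrho^2$. In the plane of $\varrho$ and time, the metric (10) is $(uv)^{-1/2}$ times the original, plus a smooth multiple of $(\varrho\,d\varrho)^2$. It is therefore smooth, with the same temperature. The five-form is smooth because $\hat\alpha$ is constant on the horizon. Finally, $\Lambda=2e^{4A}*_6G_3-2i\alpha G_3$ is smooth, because its first term is the contraction of $*_{10}G_3$ with the four Killing vectors. So $\hat G_3$ is smooth too.

At the horizon $d\hat\alpha=d\alpha+\frac12de^{8A}$. By (15), the map changes the horizon charge by a relative amount of order $(LT_H)^4$, so the charge remains negative when this is small. Thus *for $m\ll T_H\ll1/L$ there is an exact black antibrane with a smooth horizon in every background (7).* This completes, to all orders in the flux, solutions of the type found at linear order in Ref. [8].

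## 4 Conclusions

For constant ISD flux, the matching proposed in Ref. [1] has an exact solution. The polarization cloud, the transition region and the throat are all contained in Eq. (8). The transition introduces no new singularity, and it does not change whether a probe antibrane is expelled. Where the throat is known to be regular, we obtain localized antibranes with bounded flux, with or without supersymmetry.

Several questions remain. We have left out the curvature of the internal space and the gradients of the flux, so we have not constructed antibranes in the full KS geometry, and we say nothing about the bound of Ref. [7] on their number. For the flux at the KS tip, the zero-temperature throat is expected to contain five-branes and is not known. Our stability statements are limited to supersymmetry and to the probe potential. A full analysis of fluctuations would require boundary conditions at the wall, which a compactification would have to supply.
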